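\documentclass{amsart}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Value distribution of the Lerch zeta function]{Orthogonal decomposition and the value distribution of the Lerch zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(\lambda,\alpha,s)=\sum_{n\geq0}e^{2\pi i\lambda n}(n+\alpha)^{-s}$ be the Lerch zeta function. We consider rational $\alpha$ and irrational $\lambda$, the case in which neither independent frequencies nor Euler products are available. For all such parameters, we prove that every complex value is attained $\gg T$ times up to height $T$ in every substrip of $1/2<\mre s<1$. If $\lambda$ is not a Liouville number, we prove that $L(\lambda,\alpha,\cdot)$ is strongly universal in the sense of Voronin. Both results apply to the periodic zeta function. The method is to alter a random vertical limit function on a sparse set of prime numbers, and to control the effect by orthogonality in the remaining primes.
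\end{abstract}

\subjclass[2020]{Primary 11M35. Secondary 30B50, 30K10, 11L20.}

\maketitle

\section{Introduction}
Let $\lambda$ be a real number, let $0<\alpha\leq1$, and write $e(x)=e^{2\pi ix}$. The Lerch zeta function is given by
\[L(\lambda,\alpha,s)=\sum_{n=0}^\infty\frac{e(\lambda n)}{(n+\alpha)^s}.\]
For integer $\lambda$ this is the Hurwitz zeta function. For all other $\lambda$ the series converges when $\mre s>0$ and extends to an entire function. The choice $\alpha=1$ gives, up to a unimodular factor, the periodic zeta function $\sum_{n\geq1}e(\lambda n)n^{-s}$. We are concerned with the values of these functions in the strip $\mathbb{S}=\{s\,:\,1/2<\mre s<1\}$.

For a compact set $K$, let $A(K)$ be the space of continuous functions on $K$ which are analytic in its interior, with the supremum norm $\|\cdot\|_K$. The lower density of a measurable set $E\subseteq\mathbb{R}$ is $\liminf_{T\to\infty}|E\cap[0,T]|/T$.

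\begin{definition}
An analytic function $F$ on $\mathbb{S}$ is \emph{strongly universal} if the set
\[\{\tau\in\mathbb{R}\,:\,\|F(\cdot+i\tau)-g\|_K<\varepsilon\}\]
has positive lower density for every compact set $K\subseteq\mathbb{S}$ with connected complement, every $g\in A(K)$, and every $\varepsilon>0$.
\end{definition}

The notion originates with Voronin \cite{Voronin75}, whose theorem on the Riemann zeta function requires $g$ to be zero-free. For the Lerch zeta function, the basic result is the following. It is due to Bagchi and Gonek for integer $\lambda$, and to Laurin\v{c}ikas in general.

\begin{theorem}[Bagchi \cite{Bagchi81}, Gonek \cite{Gonek79}, Laurin\v{c}ikas \cite{Lau97}]\label{thm:known}
If $\alpha$ is transcendental, then $L(\lambda,\alpha,\cdot)$ is strongly universal for every real $\lambda$.
\end{theorem}

The proof depends on the linear independence of the numbers $\log(n+\alpha)$ over $\mathbb{Q}$, as does that of the joint version by Lee, Nakamura, and Pa\'nkowski \cite{LNP17}. For algebraic irrational $\alpha$, which we do not consider, a part of this independence survives; see \cite{Cassels61,SS22}.

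If $\alpha=a/b$ is rational, then $b^{-s}L(\lambda,\alpha,s)$ is an ordinary Dirichlet series, and only the prime numbers provide independent frequencies. When $\lambda$ is rational too, one can expand in Dirichlet $L$-functions and use their Euler products, see \cite{Lau98}. In this setting Saias and Weingartner \cite[Thm.~4]{SW09}, building on work of Kaczorowski and Kulas \cite{KK07}, proved the following dichotomy. A Dirichlet series with periodic coefficients is either a Dirichlet polynomial times a single Dirichlet $L$-function, or it has $\gg T$ zeros up to height $T$ in every substrip of $\mathbb{S}$. Further background can be found in \cite{LG02,Matsumoto15}.

Neither approach applies when $\alpha$ is rational and $\lambda$ is irrational. To our knowledge, both universality and the existence of zeros in every substrip have remained open in this case, even for $\sum_{n\geq1}e(\sqrt2\,n)n^{-s}$. Our first result settles the question about zeros for all such parameters.

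\begin{theorem}\label{thm:zeros}
Suppose that $\alpha$ is rational and that $\lambda$ is irrational. Let $w\in\mathbb{C}$ and $1/2\leq\sigma_1<\sigma_2\leq1$. There is a constant $C>0$ such that, for all sufficiently large $T$, the equation $L(\lambda,\alpha,s)=w$ has at least $CT$ solutions with
\[\sigma_1<\mre s<\sigma_2\qquad\text{and}\qquad 0<\mim s<T.\]
\end{theorem}

In particular, the analogue of the Riemann hypothesis fails for the periodic zeta function at every irrational $\lambda$. We deduce Theorem~\ref{thm:zeros} from a universality theorem in which the variable is rescaled. Statements of this form were studied by Andersson \cite{Andersson20} for the Hurwitz zeta function near the line $\mre s=1$.

\begin{theorem}\label{thm:scaled}
Suppose that $\alpha$ is rational and that $\lambda$ is irrational. Let $1/2<\sigma<1$, let $K\subseteq\mathbb{C}$ be a compact set with connected complement, and let $g\in A(K)$. For every $\varepsilon>0$ there are arbitrarily small $\delta>0$ such that
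\[\Big\{\tau\in\mathbb{R}\,:\,\max_{z\in K}|L(\lambda,\alpha,\sigma+i\tau+\delta z)-g(z)|<\varepsilon\Big\}\]
has positive lower density.
\end{theorem}

The proof is based on an idea which Brevig and Perfekt \cite[Sec.~3]{BP22} used for composition operators. Let $\mathbb{P}$ be a set of prime numbers, let $\mathbb{P}^\perp$ be the set of all other primes, and let $\mathscr{M}(\mathbb{P})$ consist of the positive integers whose prime factors all lie in $\mathbb{P}$. The cosets $j\mathscr{M}(\mathbb{P})$, for $j\in\mathscr{M}(\mathbb{P}^\perp)$, split a Dirichlet series into orthogonal blocks, and an operation which involves only the primes of $\mathbb{P}$ acts on each block separately. If $\mathbb{P}$ is \emph{$\nu$-sparse}, meaning that $\sum_{p\in\mathbb{P}}p^{-\nu}<\infty$, then each block can be estimated by absolute convergence.

Our operation is to prescribe the values of a random character on $\mathbb{P}$. We choose $\mathbb{P}$ and these values so that the block $j=1$ moves by a given function, while every other block stays almost fixed. This is possible because $e(\lambda n)$ does not correlate with multiplicative functions, a phenomenon discovered by Daboussi (see \cite{MV77}).

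The second half of the paper removes the rescaling. Recall that an irrational number $\lambda$ is not a Liouville number precisely when there is some $A\geq1$ such that
\begin{equation}\label{eq:dioph}
\dist(k\lambda,\mathbb{Z})\gg k^{-A},\qquad k=1,2,3,\ldots.
\end{equation}

\begin{theorem}\label{thm:universal}
Suppose that $\alpha$ is rational and that $\lambda$ is an irrational number which is not a Liouville number. Then $L(\lambda,\alpha,\cdot)$ is strongly universal.
\end{theorem}

This covers every real algebraic irrational $\lambda$, as well as $e$ and $\pi$. We have not been able to prove strong universality for every Liouville number, but the set of possible exceptions is small in the sense of both dimension and category.

\begin{corollary}\label{cor:exceptional}
The set of irrational $\lambda$ such that $L(\lambda,\alpha,\cdot)$ fails to be strongly universal for some rational $\alpha$ is meagre and has Hausdorff dimension zero.
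\end{corollary}

There is a new difficulty in Theorem~\ref{thm:universal}. A change of the character which is strong enough to be felt at the right edge of $K$ creates, through the composite integers, error terms which we cannot show to be small at the left edge. We cancel these errors by means of larger primes, one short interval at a time. Constructions which proceed interval by interval go back to Cassels \cite{Cassels61}, and they have been used for Helson zeta functions by Seip \cite{Seip20} and by Bochkov and Romanov \cite{BR22}. In general, they produce characters which are too atypical to say anything about vertical translates. The main point of our proof is that the corrections improve themselves. They eventually become so small that the total change is $\nu$-sparse, in a weighted sense, for some $\nu$ to the left of $K$.

\subsection*{Organization} Section~\ref{sec:prelim} collects what we need about vertical limit functions, exponential sums, and approximation. Section~\ref{sec:orth} treats sparse changes of a character and the orthogonal decomposition, and contains the proofs of Theorem~\ref{thm:scaled} and Theorem~\ref{thm:zeros}. The estimates for the correction procedure are obtained in Section~\ref{sec:short}. They are applied in Section~\ref{sec:proof} to prove Theorem~\ref{thm:universal} and Corollary~\ref{cor:exceptional}.

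\subsection*{Notation} We set $\mathbb{C}_\nu=\{s\,:\,\mre s>\nu\}$. The letter $p$ always stands for a prime number. The largest and smallest prime factors of $n\geq2$ are $P^+(n)$ and $P^-(n)$, and $P^+(1)=1$. Dirichlet convolution is written $\ast$. The symbols $\ll$, $\gg$, and $\asymp$ have their usual meaning, and all implied constants may depend on $\lambda$ and $\alpha$.

\section{Preliminaries}\label{sec:prelim}
From now on, $\lambda$ is irrational and $\alpha=a/b$, where $1\leq a\leq b$ and $\gcd(a,b)=1$. Put $\theta=\lambda/b$ and
\begin{equation}\label{eq:c}
c(n)=\frac1b\sum_{h=0}^{b-1}e\Big(-\frac{ah}{b}\Big)e\Big(n\Big(\theta+\frac hb\Big)\Big)=
\begin{cases}
e(n\theta)&\text{if } n\equiv a \pmod b,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Writing $L(s)=L(\lambda,\alpha,s)$, we have
\[L(s)=e(-a\theta)b^sf(s),\qquad\text{where}\qquad f(s)=\sum_{n=1}^\infty c(n)n^{-s}.\]

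A \emph{character} is a completely multiplicative function from $\mathbb{N}$ to the unit circle. Through their values at the primes, the characters form the compact group $\mathbb{T}^\infty$, whose Haar probability measure we call $\mu$. The functions $\chi\mapsto\chi(n)$ are orthonormal in $L^2(\mu)$. Wherever the series converges, we define the vertical limit functions
\[f_\chi(s)=\sum_{n=1}^\infty c(n)\chi(n)n^{-s}\qquad\text{and}\qquad L_\chi(s)=e(-a\theta)\overline{\chi(b)}b^sf_\chi(s).\]
The character $\chi_\tau(n)=n^{-i\tau}$ gives $L_{\chi_\tau}(s)=L(s+i\tau)$.

We call a character $\omega$ \emph{regular} if, for every $\varepsilon>0$, the estimates
\begin{align}
\sum_{k\leq y}c(mk)\omega(k)&\ll_{\omega,\varepsilon}(my)^\varepsilon y^{1/2},\label{eq:R1}\\
\sum_{p\leq y}c(mp)c(p)\omega(p)^2&\ll_{\omega,\varepsilon}(my)^\varepsilon y^{1/2}\label{eq:R2}
\end{align}
hold for all $m\in\mathbb{N}$ and $y\geq1$.

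\begin{lemma}\label{lem:regular}
Almost every character is regular.
\end{lemma}

\begin{proof}
Let $y$ and $r$ be positive integers and suppose that $|u_k|\leq1$. If $d_r$ is the $r$-fold divisor function, then orthogonality and the divisor bound give
\[\int_{\mathbb{T}^\infty}\Big|\sum_{k\leq y}u_k\omega(k)\Big|^{2r}\,d\mu(\omega)\leq\sum_{n\leq y^r}d_r(n)^2\ll_r y^{r+1}.\]
This applies to both sums above, since $\omega^2$ is also distributed according to $\mu$. Hence the set where either sum exceeds $(my)^\varepsilon y^{1/2}$ in modulus has measure $\ll_r y(my)^{-2r\varepsilon}$. For $r\geq2/\varepsilon$ this is summable over $m$ and $y$. It remains to apply the Borel--Cantelli lemma for $\varepsilon=1,1/2,1/3,\ldots$.
\end{proof}

Let $H(\mathbb{C}_\nu)$ be the space of analytic functions on $\mathbb{C}_\nu$, with the topology of locally uniform convergence. It is separable and metrizable. If $\omega$ is regular, then the series $L_\omega$ converges in $H(\mathbb{C}_{1/2})$, by \eqref{eq:R1} and partial summation. Let $\mathscr{L}\subseteq H(\mathbb{C}_{1/2})$ be the support of the distribution of $L_\omega$. Thus $\mathscr{L}$ is closed, $L_\omega\in\mathscr{L}$ for almost every $\omega$, and an open set meets $\mathscr{L}$ if and only if it contains $L_\omega$ with positive probability. The next lemma is an instance of Bagchi's method \cite{Bagchi81}.

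\begin{lemma}\label{lem:transfer}
Let $F\in\mathscr{L}$, let $K\subseteq\mathbb{C}_{1/2}$ be compact, and let $\varepsilon>0$. Then the set of $\tau$ such that $\|L(\cdot+i\tau)-F\|_K<\varepsilon$ has positive lower density.
\end{lemma}

\begin{proof}
Define $L^N$ and $L_\chi^N$ by keeping only the terms $n\leq N$ of $f$ and $f_\chi$. None of the numbers $\theta+h/b$ is an integer. Hence there is $B\geq1$ such that the derivative of
\[y\mapsto\Big(\theta+\frac hb\Big)y-\frac{t}{2\pi}\log y\]
is monotone and uniformly bounded away from the integers when $|t|\leq2T$ and $y\geq BT$. By \eqref{eq:c} and the Kusmin--Landau inequality \cite[Thm.~2.1]{GK91}, the sums $\sum_{BT<n\leq y}c(n)n^{-it}$ are then uniformly bounded. Partial summation yields
\[f(s+i\tau)=\sum_{n\leq BT}c(n)n^{-s-i\tau}+O(T^{-1/2})\]
for large $T$, for $0\leq\tau\leq T$, and for $s$ in a fixed compact neighbourhood $K'\subseteq\mathbb{C}_{1/2}$ of $K$. We apply the mean value theorem for Dirichlet polynomials \cite[Thm.~9.1]{IK04} for each $s$, integrate over $K'$, and use the sub-mean value property. With $\sigma_0=\min_{K'}\mre s>1/2$, the result is
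\begin{equation}\label{eq:meansquare}
\limsup_{T\to\infty}\frac1T\int_0^T\|L(\cdot+i\tau)-L^N(\cdot+i\tau)\|_K^2\,d\tau\ll\sum_{n>N}n^{-2\sigma_0}.
\end{equation}

Since $F\in\mathscr{L}$, the set where $\|L_\omega-F\|_K<\varepsilon/3$ has some measure $\eta>0$. For all large $N$, the open set $\{\chi\,:\,\|L^N_\chi-F\|_K<2\varepsilon/3\}$ therefore has measure at least $\eta/2$. By the Kronecker--Weyl theorem, it contains $\chi_\tau$ for a set of $\tau$ of lower density at least $\eta/2$. On the other hand, if $N$ is large, then \eqref{eq:meansquare} shows that $\|L(\cdot+i\tau)-L^N(\cdot+i\tau)\|_K<\varepsilon/3$ outside a set of upper density at most $\eta/4$.
\end{proof}

The irrationality of $\lambda$ enters through two classical estimates of Vinogradov's type.

\begin{lemma}\label{lem:expsums}
Suppose that $U,V\geq1$ are such that
\begin{equation}\label{eq:window}
\dist(n\lambda,\mathbb{Z})>b/V\qquad\text{for all integers } 1\leq n<U.
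\end{equation}
\begin{enumerate}
\item[(a)] If $k\geq2$ is an integer, $x\geq2$, and $y\leq x$, then
\[\sum_{p\leq y}\overline{c(p)}c(kp)\ll x(\log x)^4\Big(\frac kU+\frac1{x^{2/5}}+\frac Vx\Big)^{1/2}.\]
\item[(b)] Let $k\geq1$ be an integer and let $M,N\geq1$. If $|u_m|\leq1$, $|v_n|\leq1$, and $J_m\subseteq[1,N]$ are intervals, then
\[\sum_{m\leq M}\sum_{n\in J_m}u_mv_nc(kmn)\ll MN\Big(\frac1M+\frac1N+\frac kU+\frac{V}{MN}\Big)^{1/2}(\log2V)^{1/2}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=k'\theta+h/b$ for integers $h$ and $1\leq k'\leq k$. Dirichlet's approximation theorem gives a reduced fraction $r/q$ with $q\leq V$ and $|q\beta-r|\leq1/V$. Then $\dist(qk'\lambda,\mathbb{Z})\leq b/V$, so \eqref{eq:window} shows that
\begin{equation}\label{eq:q}
|\beta-r/q|\leq q^{-2}\qquad\text{and}\qquad U/k\leq q\leq V.
\end{equation}

The summand in (a) is $e((k-1)p\theta)$ times a bounded $b$-periodic function of $p$. It is thus a linear combination, with bounded coefficients, of $b$ terms $e(p\beta)$ with $k'=k-1$. Hence (a) follows from \eqref{eq:q} and Vinogradov's estimate
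\[\sum_{p\leq y}e(p\beta)\ll\big(xq^{-1/2}+x^{4/5}+x^{1/2}q^{1/2}\big)(\log x)^4.\]
This is proved in \cite[Ch.~25]{Davenport00} with the von Mangoldt weight, which is removed by partial summation.

In (b) we may similarly replace $c(kmn)$ by $e(mn\beta)$, with $k'=k$. By the Cauchy--Schwarz inequality in $n$, the squared modulus of the resulting sum is at most
\[N\sum_{m,m'\leq M}\Big|\sum_{n\in J_m\cap J_{m'}}e((m-m')n\beta)\Big|\ll MN\sum_{|l|\leq M}\min\Big(N,\frac1{\dist(l\beta,\mathbb{Z})}\Big).\]
Any $q$ consecutive integers $l$ contribute $\ll N+q\log2q$ to the last sum, which is therefore $\ll(M/q+1)(N+q\log2q)$. Now (b) follows from \eqref{eq:q}.
\end{proof}

We also need Hoheisel's theorem for a fixed arithmetic progression (see e.g.~\cite[Ch.~IX]{Prachar57}). There is $\gamma_0>0$ such that
\begin{equation}\label{eq:hoheisel}
\big|\{x<p\leq x+y\,:\,p\equiv a \bmod b\}\big|\sim\frac{y}{\phi(b)\log x}
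\end{equation}
as $x\to\infty$, uniformly for $x^{1-\gamma_0}\leq y\leq x$. Here $\phi$ is Euler's function.

The last preliminary result is a variant of the denseness lemmas of \cite{Bagchi81}.

\begin{lemma}\label{lem:dense}
Let $K$ be a compact set with connected complement.
\begin{enumerate}
\item[(a)] The functions $z\mapsto e^{-uz}$, $u\geq2$, span a dense subspace of $A(K)$.
\item[(b)] Suppose that $K\subseteq\mathbb{S}$, that $\max_K\mre s<\nu<1$, and that $X\geq1$. Then the finite sums $\sum_{n>X}t(n)n^{-s}$ with $|t(n)|\leq n^{\nu-1}$ are dense in $A(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sets are convex and balanced. Let $\varrho$ be a complex measure on $K$ whose integrals against the set in question are bounded. By the theorems of Hahn--Banach and Mergelyan, it is enough to show that $\varrho$ annihilates the polynomials. Consider the entire function $\Phi(u)=\int e^{-us}\,d\varrho(s)$. In case (a), it vanishes for $u\geq2$. Thus it vanishes identically, and we may differentiate at $u=0$.

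In case (b), we have $\sum_{n>X}n^{\nu-1}|\Phi(\log n)|<\infty$. Since $\Phi'$ is bounded on $[0,\infty)$, we also have $\Phi(u)=\Phi(\log n)+O(1/n)$ for $\log n\leq u\leq\log(n+1)$. It follows that $\int_0^\infty|\Phi(u)|e^{\nu u}\,du<\infty$. For $\mre z<1/2$,
\[\int_0^\infty\Phi(u)e^{uz}\,du=\int_K\frac{d\varrho(s)}{s-z}.\]
The left-hand side is analytic in the half-plane $\mre z<\nu$. The right-hand side is analytic outside a closed rectangle which contains $K$ and lies in that half-plane. Together they define an entire function which vanishes at infinity, and hence identically. Expanding the right-hand side at infinity, we see that all moments of $\varrho$ vanish.
\end{proof}

\section{Orthogonal decomposition and zeros}\label{sec:orth}
By Lemma~\ref{lem:transfer}, our task is to find many elements of $\mathscr{L}$. We obtain them by changing a typical character. For $1/2\leq\nu<1$, we say that $\chi$ is a \emph{$\nu$-sparse modification} of $\omega$ if
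\begin{equation}\label{eq:sparse}
\sum_p|\chi(p)-\omega(p)|\,p^{-\nu}<\infty.
\end{equation}
This is the case if $\chi$ and $\omega$ agree outside a $\nu$-sparse set of primes. If they agree outside a finite set, we call $\chi$ a \emph{finite modification} of $\omega$.

\begin{lemma}\label{lem:stable}
Let $\omega$ be regular, let $1/2\leq\nu<1$, and let $\mathscr{X}$ be the set of characters $\chi$ for which the sum in \eqref{eq:sparse} is at most a given number $B$.
\begin{enumerate}
\item[(i)] For $\chi\in\mathscr{X}$, the series $f_\chi$ converges in $\mathbb{C}_\nu$. The map $\chi\mapsto L_\chi$ is continuous from $\mathscr{X}\subseteq\mathbb{T}^\infty$ to $H(\mathbb{C}_\nu)$.
\item[(ii)] Every finite modification of $\omega$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi=h\ast\omega$, where $h$ is multiplicative and $h(p^r)=\chi(p)^{r-1}(\chi(p)-\omega(p))$ for $r\geq1$. Since $\sum_{r\geq1}p^{-r\nu}\leq4p^{-\nu}$, we get $\sum_l|h(l)|l^{-\nu}\leq e^{4B}$. By \eqref{eq:R1},
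\begin{equation}\label{eq:convolve}
\begin{split}
\sum_{n\leq y}c(mn)\chi(n)&=\sum_{l\leq y}h(l)\sum_{k\leq y/l}c(mlk)\omega(k)\\
&\ll_{\omega,\varepsilon}(my)^\varepsilon\sum_{l\leq y}|h(l)|\Big(\frac yl\Big)^{\nu}\leq e^{4B}(my)^\varepsilon y^\nu.
\end{split}
\end{equation}
Taking $m=1$ and summing by parts, we find that $f_\chi$ converges uniformly on compact subsets of $\mathbb{C}_\nu$, uniformly for $\chi\in\mathscr{X}$. Its partial sums are continuous in $\chi$, so (i) follows. A finite modification satisfies \eqref{eq:convolve} with $\nu=1/2$, and it changes the sum in \eqref{eq:R2} by a bounded amount. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:support}
There is a set $\Omega$ of regular characters, with $\mu(\Omega)=1$, such that the following holds for every $\omega\in\Omega$.
\begin{enumerate}
\item[(i)] If $\chi$ is a finite modification of $\omega$, then $L_\chi\in\mathscr{L}$.
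\item[(ii)] If $\chi$ is a $\nu$-sparse modification of $\omega$, then $L_\chi$ is a limit in $H(\mathbb{C}_\nu)$ of elements of $\mathscr{L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite set of primes $\mathbb{P}$. The characters which agree with $\omega$ on $\mathbb{P}^\perp$ form a finite-dimensional torus. By Lemma~\ref{lem:regular} and Fubini's theorem, almost every $\omega$ is regular and has the property that $L_\chi\in\mathscr{L}$ for almost every $\chi$ in this torus. Since $\mathscr{L}$ is closed, Lemma~\ref{lem:stable}~(i) with $\nu=1/2$ extends the inclusion to every $\chi$ in the torus. There are countably many choices of $\mathbb{P}$, so we obtain (i).

For (ii), let $\chi_N$ agree with $\chi$ at the primes $p\leq N$ and with $\omega$ at all other primes. Then $L_{\chi_N}\in\mathscr{L}$ by (i), and $L_{\chi_N}\to L_\chi$ in $H(\mathbb{C}_\nu)$ by Lemma~\ref{lem:stable}~(i).
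\end{proof}

To compute the effect of a finite modification, we use the decomposition from \cite[Sec.~3]{BP22}. Given a finite set of primes $\mathbb{P}$ and a character $\psi$, define for $j\geq1$ the blocks
\[f_j(s)=\sum_{k\in\mathscr{M}(\mathbb{P})}c(jk)\psi(k)k^{-s}.\]
They obey a bound which does not depend on $j$, namely
\begin{equation}\label{eq:blockbound}
|f_j(s)|\leq\zeta_{\mathbb{P}}(\mre s),\qquad\text{where}\qquad\zeta_{\mathbb{P}}(\sigma)=\prod_{p\in\mathbb{P}}\frac{1}{1-p^{-\sigma}}.
\end{equation}

\begin{lemma}\label{lem:decomp}
Let $\chi$ agree with $\psi$ on $\mathbb{P}$ and with $\omega$ on $\mathbb{P}^\perp$. For each $s\in\mathbb{C}_{1/2}$, the function $\omega\mapsto f_\chi(s)$ has the orthogonal expansion
\[f_\chi(s)=\sum_{j\in\mathscr{M}(\mathbb{P}^\perp)}\omega(j)j^{-s}f_j(s)\]
in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Each $n$ factors uniquely as $jk$ with $j\in\mathscr{M}(\mathbb{P}^\perp)$ and $k\in\mathscr{M}(\mathbb{P})$, and then $\chi(n)=\omega(j)\psi(k)$. The $N$th partial sum of $f_\chi(s)$ is therefore given by the stated formula, with $f_j$ truncated to $k\leq N/j$. The truncated blocks also obey \eqref{eq:blockbound}, so the partial sums converge in $L^2(\mu)$ to the right-hand side. By Lemma~\ref{lem:stable}, they converge to $f_\chi(s)$ almost everywhere.
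\end{proof}

We next choose $\mathbb{P}$ and $\psi$. Fix $1/2<\sigma<1$, $R>0$, and a finite sum
\begin{equation}\label{eq:G}
G(z)=\sum_lv_le^{-u_lz},
\end{equation}
where $v_l\neq0$ and the numbers $u_l\geq2$ are distinct. Let $q$ tend to infinity through the denominators of the continued fraction convergents of $\lambda$. Since $\dist(n\lambda,\mathbb{Z})>1/(2q)$ for $1\leq n<q$, condition \eqref{eq:window} holds with $U=q$ and $V=2bq$.

Let $Q_l$ be the set of primes $p\equiv a\pmod b$ in $(q^{u_l},2q^{u_l}]$, so that $|Q_l|\asymp q^{u_l}/\log q$. For large $q$ these sets are disjoint, and we call their union $Q$. For $p\in Q_l$, set
\[\psi(p)=\frac{v_l}{|v_l|}\overline{c(p)}\qquad\text{and}\qquad\pi_p=\frac{|v_l|\,p^\sigma}{|Q_l|}.\]
Since $\sigma<1$, we have $\pi_p\leq1$ for large $q$. Let $\mathbb{P}$ be the random subset of $Q$ which contains each $p$ independently with probability $\pi_p$, and let $\mathbf{E}$ denote the corresponding expectation. With $s=\sigma+z/\log q$, define
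\[\Delta_1(z)=f_1(s)-c(1)-G(z)\qquad\text{and}\qquad\Delta_j(z)=f_j(s)-c(j),\quad j\geq2.\]

\begin{lemma}\label{lem:blocks}
The quantity $\sup_{|z|\leq R}\mathbf{E}|\Delta_j(z)|^2$ is bounded uniformly in $j$ and in large $q$. For each fixed $j$, it tends to $0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
All estimates below are uniform for $|z|\leq R$. If $p\in Q_l$, then $p^{\sigma-s}=e^{-u_lz}+o(1)$, and in particular $|p^{-s}|\asymp p^{-\sigma}$. Since $\sum_{p\in Q}\pi_pp^{-\sigma}=\sum_l|v_l|$, we have
\begin{equation}\label{eq:Ezeta}
\mathbf{E}\,\zeta_{\mathbb{P}}(\mre s)^2=\prod_{p\in Q}\big(1+O(\pi_pp^{-\sigma})\big)\ll1\qquad\text{and}\qquad\sum_{p\in Q}\pi_pp^{-2\sigma}=o(1).
\end{equation}
The first assertion now follows from \eqref{eq:blockbound}.

Fix $j$. Adding or removing one prime $p$ changes $f_j(s)$ by $O(p^{-\sigma}\zeta_{\mathbb{P}\setminus\{p\}}(\mre s))$. The Efron--Stein inequality \cite[Thm.~3.1]{BLM13} states that the variance of a function of independent variables is at most the sum of its expected variances in the individual variables. Together with \eqref{eq:Ezeta}, it gives
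\[\mathbf{E}|f_j(s)-\mathbf{E}f_j(s)|^2\ll\sum_{p\in Q}\pi_pp^{-2\sigma}=o(1).\]
It remains to evaluate
\[\mathbf{E}f_j(s)=\sum_{k\in\mathscr{M}(Q)}c(jk)\psi(k)k^{-s}\prod_{p|k}\pi_p.\]
The terms with $p^2|k$ contribute $O(\pi_pp^{-2\sigma})$ in absolute value, so we may restrict to squarefree $k$ at the cost of $o(1)$. For $p\in Q_l$, put
\[\beta_p=\pi_p\psi(p)p^{-s}=\frac{v_l}{|Q_l|}\overline{c(p)}\,p^{\sigma-s}.\]
Then $\sum_p|\beta_p|\leq B$ for a constant $B$, and $\sum_p|\beta_p|^2=o(1)$. We write the squarefree $k$ as ordered products of $r$ distinct primes. Allowing repeated primes introduces an error of at most $\sum_{r\geq2}\frac1{r!}\binom r2B^{r-2}\sum_p|\beta_p|^2=o(1)$. Hence
\[\mathbf{E}f_j(s)=c(j)+\sum_{r=1}^\infty\frac{S_r}{r!}+o(1),\qquad S_r=\sum_{p_1,\ldots,p_r\in Q}c(jp_1\cdots p_r)\beta_{p_1}\cdots\beta_{p_r}.\]
Since $|S_r|\leq B^r$, we may pass to the limit for each $r$ separately. First,
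\[S_1=\sum_lv_le^{-u_lz}\frac1{|Q_l|}\sum_{p\in Q_l}\overline{c(p)}c(jp)+o(1).\]
If $j=1$, this is $G(z)+o(1)$. If $j\geq2$, it is $o(1)$ by Lemma~\ref{lem:expsums}~(a) with $x=2q^{u_l}\geq q^2$.

For $r\geq2$, we split $S_r$ into finitely many parts according to the sets $Q_{l_i}$ which contain the primes $p_i$. In each part, let
\[m=p_1\leq M=2q^{u_{l_1}}\qquad\text{and}\qquad n=p_2\cdots p_r\leq N=\prod_{i=2}^r2q^{u_{l_i}}.\]
We obtain a bilinear form with kernel $c(jmn)$, whose coefficients are $O((\log q)/M)$ and $O_r((\log q)^{r-1}/N)$, respectively. As $M,N\geq q^2$, Lemma~\ref{lem:expsums}~(b) yields $S_r\ll_{j,r}q^{-1/2}(\log q)^{r+1}=o(1)$. Thus $\mathbf{E}\Delta_j(z)=o(1)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaled}]
Let $(\xi,w)$ be a point in the support of the distribution of $(\omega(b),f_\omega(\sigma))$, so that $|\xi|=1$. By Lemma~\ref{lem:dense}~(a), there is a sum $G$ of the form \eqref{eq:G} such that
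\begin{equation}\label{eq:Gchoice}
\big\|e(-a\theta)\overline{\xi}b^\sigma(w+G)-g\big\|_K<\varepsilon/4.
\end{equation}
Choose $R$ so that $K$ lies in the disc $|z|<R$, and fix $1/2<\sigma'<\sigma$. Let $\mathbb{P}$, $\psi$, and $s=\sigma+z/\log q$ be as above, let $\omega$ be independent of $\mathbb{P}$, and define $\chi$ as in Lemma~\ref{lem:decomp}. That lemma gives the orthogonal expansion
\[f_\chi(s)-f_\omega(s)-G(z)=\sum_{j\in\mathscr{M}(\mathbb{P}^\perp)}\omega(j)j^{-s}\Delta_j(z)-\sum_{n\notin\mathscr{M}(\mathbb{P}^\perp)}c(n)\omega(n)n^{-s}.\]
Every $n$ in the last sum exceeds $q$. For large $q$ and $|z|\leq R$, it follows that
\[\mathbf{E}\int_{\mathbb{T}^\infty}|f_\chi(s)-f_\omega(s)-G(z)|^2\,d\mu(\omega)\leq\sum_{j=1}^\infty\frac{\mathbf{E}|\Delta_j(z)|^2}{j^{2\sigma'}}+\sum_{n>q}\frac1{n^{2\sigma'}}.\]
By Lemma~\ref{lem:blocks}, the right-hand side tends to $0$ uniformly in $z$. We integrate over the disc and use the sub-mean value property. Since also $f_\omega(s)\to f_\omega(\sigma)$ uniformly in $z$ for regular $\omega$, we conclude that
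\[\max_{z\in K}|f_\chi(s)-f_\omega(\sigma)-G(z)|\to0\]
in probability.

The pair $(\omega(b),f_\omega(\sigma))$ lies in any given neighbourhood of $(\xi,w)$ with a positive probability that does not depend on $q$. For every $\eta>0$ and all large $q$, there are thus $\mathbb{P}$ and $\omega\in\Omega$ such that
\[|\omega(b)-\xi|<\eta\qquad\text{and}\qquad\max_{z\in K}|f_\chi(s)-w-G(z)|<\eta.\]
Moreover, $\chi(b)=\omega(b)$, and $b^s\to b^\sigma$ uniformly in $z$. If $\eta$ is small and $q$ is large, then \eqref{eq:Gchoice} gives
\[\max_{z\in K}|L_\chi(\sigma+z/\log q)-g(z)|<\varepsilon/2.\]
By Lemma~\ref{lem:support}~(i), $L_\chi\in\mathscr{L}$. The theorem follows from Lemma~\ref{lem:transfer}, with $\delta=1/\log q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
We apply Theorem~\ref{thm:scaled} on the closed unit disc, with $\sigma=(\sigma_1+\sigma_2)/2$, $g(z)=w+z$, $\varepsilon=1$, and $\delta<(\sigma_2-\sigma_1)/2$. By Rouch\'e's theorem, there is a set of $\tau$ of positive lower density for which $L-w$ has a zero within distance $\delta$ of $\sigma+i\tau$. Each zero accounts for a set of $\tau$ of measure at most $2\delta$.
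\end{proof}

\section{Corrections on short intervals}\label{sec:short}
In this section we assume that $\lambda$ satisfies \eqref{eq:dioph}, and we set $\kappa=1/(100A)$. For all large $x$, condition \eqref{eq:window} then holds with
\begin{equation}\label{eq:UV}
U=x^{42\kappa}\qquad\text{and}\qquad V=x^{1/2}.
\end{equation}
Fix $1/2<\nu_0<\nu_2<1$. With $\gamma_0$ as in \eqref{eq:hoheisel}, choose $0<\gamma<\gamma_0$ so that
\begin{equation}\label{eq:gamma}
4\gamma\leq\kappa(\nu_0-1/2)\qquad\text{and}\qquad6\gamma\leq1-\nu_2,
\end{equation}
and fix an integer $D\geq1/\gamma$.

We partition $(1,\infty)$ into the intervals $I_i=(x_i,x_{i+1}]$, where $x_0=1$ and $x_{i+1}=x_i+x_i^{1-\gamma}$. Note that $x_{i+1}\leq2x_i$. The relative position of $n\in I_i$ is
\[u(n)=\frac{n-x_i}{x_{i+1}-x_i}\in(0,1].\]
Let $\mathscr{E}$ be the space of complex polynomials of degree less than $D$, with the norm $\|E\|=\max_{[0,1]}|E|+\max_{[0,1]}|E'|$.

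Given a character $\omega$ and a sequence $(E_i)_{i\geq0}$ in $\mathscr{E}$, we define the \emph{corrected character} $\chi$ by
\begin{equation}\label{eq:corrected}
\chi(p)=\omega(p)\exp\Big(z_p\overline{\omega(p)}-\overline{z_p}\omega(p)\Big),\qquad z_p=E_i(u(p))\overline{c(p)},\qquad p\in I_i.
\end{equation}
The exponent is purely imaginary and has modulus at most $2|z_p|$. Let $d$ be the completely multiplicative function with $d(p)=\chi(p)-\omega(p)$. Then
\begin{equation}\label{eq:d}
|d(p)|\leq2|z_p|\qquad\text{and}\qquad\big|d(p)-z_p+\overline{z_p}\omega(p)^2\big|\leq2|z_p|^2.
\end{equation}
Finally, set
\[\widetilde\chi(n)=
\begin{cases}
\omega(n)&\text{if } n \text{ is prime},\\
\chi(n)&\text{otherwise.}
\end{cases}\]
The prime factors of a composite $n\in I_i$ are at most $x_i$. Consequently, the values of $\widetilde\chi$ on $I_i$ are determined by $\omega$ and $E_0,\ldots,E_{i-1}$.

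The next lemma is the only place where \eqref{eq:dioph} is needed. It says that the effect of the corrections on the composite integers is smaller, by a fixed power, than the effect they can have on the primes.

\begin{lemma}\label{lem:saving}
Let $\omega$ be regular and let $\nu_0\leq\nu\leq\nu_2$. Suppose that
\begin{equation}\label{eq:admissible}
\|E_i\|\leq\tfrac12x_{i+1}^{\nu-1}
\end{equation}
for every $i\geq0$. Then, for every $x\geq2$ and every interval $J\subseteq(x/2,x]$,
\[\sum_{n\in J}c(n)\widetilde\chi(n)\ll x^{\nu-3\gamma}.\]
The implied constant may depend on $\omega$ and on the fixed parameters, but not on $x$, $J$, or the sequence $(E_i)_{i\geq0}$.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. By \eqref{eq:d} and \eqref{eq:admissible}, we have $|d(m)|\leq m^{\nu-1}$ for every $m$. Let $w$ and $h$ be the multiplicative functions given by
\[w(p^r)=\omega(p)\chi(p)^{r-1},\qquad h(p)=0,\qquad h(p^{r+1})=\omega(p)d(p)\chi(p)^{r-1},\]
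for $r\geq1$. The identities
\[\frac{1-d(p)Y}{1-\chi(p)Y}=1+\frac{\omega(p)Y}{1-\chi(p)Y}=\frac{1}{1-\omega(p)Y}\Big(1+\frac{\omega(p)d(p)Y^2}{1-\chi(p)Y}\Big)\]
show that $\chi=d\ast w$ and $w=h\ast\omega$. We have $|w|=1$ and
\[\sum_{l=1}^\infty|h(l)|l^{-1/2}\leq\exp\Big(4\sum_pp^{\nu_2-2}\Big)<\infty.\]
The computation \eqref{eq:convolve}, with exponent $1/2$ and $\varepsilon=\gamma$, therefore gives
\begin{equation}\label{eq:wsum}
\sum_{k\leq y}c(mk)w(k)\ll(my)^\gamma y^{1/2}.
\end{equation}

Since $\chi(p)=d(p)+w(p)$ and $\widetilde\chi(p)=w(p)$, we have
\[\sum_{n\in J}c(n)\widetilde\chi(n)=\sideset{}{'}\sum_{mk\in J}c(mk)d(m)w(k),\]
where the dash means that the terms with $k=1$ and $m$ prime are omitted. Put $Z=x^\kappa$. We split the sum as $\Sigma_1+\Sigma_2+\Sigma_3$, according to the three cases
\[k>Z,\qquad k\leq Z<\frac{m}{P^+(m)},\qquad\text{and}\qquad\max\Big(k,\frac{m}{P^+(m)}\Big)\leq Z.\]
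The omitted terms all belong to the third case.

In $\Sigma_1$ we have $m\leq x/Z$, and for each $m$ the variable $k$ runs through an interval in $[1,x/m]$. By \eqref{eq:wsum} and \eqref{eq:gamma},
\[\Sigma_1\ll x^\gamma\sum_{m\leq x/Z}m^{\nu-1}\Big(\frac xm\Big)^{1/2}\ll x^{\nu+\gamma}Z^{1/2-\nu}\leq x^{\nu-3\gamma}.\]

We turn to $\Sigma_2$, and fix $k\leq Z$. List the prime factors of $m$ in non-decreasing order, let $m_1$ be the first partial product which exceeds $Z$, and let $m_2=m/m_1$. This gives a bijection between the integers $m$ with $m/P^+(m)>Z$ and the pairs $(m_1,m_2)$ such that
\[\frac{m_1}{P^+(m_1)}\leq Z<m_1,\qquad m_2>1,\qquad P^+(m_1)\leq P^-(m_2).\]
Here $m_1\leq Zm_2$. Since $m>x/(2Z)$, it follows that $m_2^2>x/(2Z^2)$, and so $m_2>Z$. For $m_1m_2\leq x$, the indicator function of the last of the three conditions equals
\[\int_0^1e\big(\xi P^-(m_2)\big)\,e\big(-\xi P^+(m_1)\big)\sum_{0\leq l\leq x}e(-l\xi)\,d\xi.\]
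The sum over $l$ has $L^1$ norm $O(\log x)$, so this condition can be absorbed in the coefficients at the cost of a factor $O(\log x)$. The only remaining joint condition is $km_1m_2\in J$, which for each $m_1$ restricts $m_2$ to an interval.

We now split into $O(\log x)$ dyadic ranges $M/2<m_1\leq M$ and $N/2<m_2\leq N$, where $M,N>Z$ and $MN\asymp x/k$. The coefficients are $O(M^{\nu-1})$ and $O(N^{\nu-1})$, respectively. By \eqref{eq:UV}, both $k/U$ and $V/(MN)$ are $O(1/Z)$. Lemma~\ref{lem:expsums}~(b) and \eqref{eq:gamma} thus give
\[\Sigma_2\ll(\log x)^3Z^{-1/2}\sum_{k\leq Z}\Big(\frac xk\Big)^\nu\ll(\log x)^3x^\nu Z^{1/2-\nu}\ll x^{\nu-3\gamma}.\]

In $\Sigma_3$ we have $m>x/(2Z)>1$, so we can write $m=lp$ with $p=P^+(m)$ and $l\leq Z$. The omitted terms are exactly those with $kl=1$. Hence
\begin{equation}\label{eq:sigma3}
|\Sigma_3|\leq\sum_{\substack{k,l\leq Z\\kl\geq2}}l^{\nu-1}\Big|\sum_{p\in J_{k,l}}d(p)c(klp)\Big|,
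\end{equation}
where $J_{k,l}$ is a subinterval of $(x/(2kl),x/(kl)]$. By \eqref{eq:d}, for $p\in I_i$,
\[d(p)c(klp)=E_i(u(p))\,\overline{c(p)}c(klp)-\overline{E_i(u(p))}\,c(p)c(klp)\omega(p)^2+O(p^{2\nu-2}).\]
Since $2\leq kl\leq x^{2\kappa}$ and $\kappa\leq1/100$, Lemma~\ref{lem:expsums}~(a) and \eqref{eq:UV} show that the sum of $\overline{c(p)}c(klp)$ over any subinterval of $J_{k,l}$ is $O(x^{1-19\kappa})$. By \eqref{eq:R2}, the same holds for $c(p)c(klp)\omega(p)^2$.

The interval $J_{k,l}$ meets $O(x^\gamma)$ of the intervals $I_i$, and for these $\|E_i\|\ll(x/(kl))^{\nu-1}\leq Zx^{\nu-1}$. Summing by parts on each of them, we obtain
\[\sum_{p\in J_{k,l}}d(p)c(klp)\ll x^{\nu+\gamma-18\kappa}+\Big(\frac x{kl}\Big)^{2\nu-1}.\]
We insert this in \eqref{eq:sigma3} and find that
\[\Sigma_3\ll x^{\nu+\gamma-16\kappa}+x^{2\nu-1}\sum_{k\leq Z}k^{1-2\nu}\sum_{l\leq Z}l^{-\nu}\ll x^{\nu+\gamma-16\kappa}+x^{\nu-(1-\nu)(1-3\kappa)}.\]
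Both terms are at most $x^{\nu-3\gamma}$, by \eqref{eq:gamma}.
\end{proof}

We next show that $E_i$ can be chosen to prescribe the first $D$ moments of the change at the primes of $I_i$. Let $\Pi_i$ be the number of primes $p\equiv a\pmod b$ in $I_i$. By \eqref{eq:hoheisel},
\begin{equation}\label{eq:Pi}
\Pi_i\asymp x_i^{1-\gamma}/\log x_i
\end{equation}
for large $i$. We write $|\cdot|$ for the maximum norm on $\mathbb{C}^D$.

\begin{lemma}\label{lem:moments}
Let $\omega$ be regular. There are positive constants $C_1$, $\eta$, and $i_1$ with the following property. If $i\geq i_1$ and $y\in\mathbb{C}^D$ satisfies $|y|\leq\eta$, then there is $E_i\in\mathscr{E}$ such that $\|E_i\|\leq C_1|y|$ and
\begin{equation}\label{eq:moments}
\frac1{\Pi_i}\sum_{p\in I_i}c(p)d(p)u(p)^r=y_r,\qquad0\leq r<D.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:moments} defines a continuous function $\Psi_i\colon\mathscr{E}\to\mathbb{C}^D$ of $E=E_i$. Only the primes $p\equiv a\pmod b$ contribute, and for these \eqref{eq:d} gives
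\[\Big|c(p)d(p)-E(u(p))+\overline{E(u(p))}c(p)^2\omega(p)^2\Big|\leq2\|E\|^2.\]
By \eqref{eq:hoheisel}, the corresponding points $u(p)$ become equidistributed in $[0,1]$ as $i\to\infty$. By \eqref{eq:R2} and partial summation, the terms with $\omega(p)^2$ contribute $O(\|E\|x_i^{2/3}/\Pi_i)$ to $\Psi_i(E)$. In view of \eqref{eq:Pi}, there are therefore numbers $\varepsilon_i\to0$, independent of $E$, such that
\[|\Psi_i(E)-\Lambda E|\leq(\varepsilon_i+2\|E\|)\|E\|,\qquad\text{where}\qquad \Lambda E=\Big(\int_0^1E(u)u^r\,du\Big)_{0\leq r<D}.\]
The linear map $\Lambda$ is invertible, since $\Lambda E=0$ implies that $\int_0^1|E|^2=0$. Put $C_1=2\|\Lambda^{-1}\|$, and choose $\eta$ and $i_1$ so that $(\varepsilon_i+2C_1\eta)C_1\leq1$ for $i\geq i_1$. On the ball $\|E\|\leq C_1|y|$ we then have $|\Psi_i(E)-\Lambda E|\leq|y|$, so the map
\[E\mapsto \Lambda^{-1}\big(y-\Psi_i(E)+\Lambda E\big)\]
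sends this ball into itself. Brouwer's theorem provides a fixed point, which solves \eqref{eq:moments}.
\end{proof}

\section{Proof of Theorem~\ref{thm:universal}}\label{sec:proof}
Theorem~\ref{thm:universal} and Corollary~\ref{cor:exceptional} are both consequences of the following statement about the support $\mathscr{L}$.

\begin{theorem}\label{thm:full}
Suppose that $\lambda$ satisfies \eqref{eq:dioph}. Let $K\subseteq\mathbb{S}$ be a compact set with connected complement. Then the restrictions to $K$ of the functions in $\mathscr{L}$ are dense in $A(K)$.
\end{theorem}

\begin{proof}
Let $g\in A(K)$ and $\varepsilon>0$. Choose
\[\frac12<\nu_0<\min_K\mre s\leq\max_K\mre s<\nu_1<\nu_2<1,\]
and let $\gamma$, $D$, and the intervals $I_i$ be as in Section~\ref{sec:short}. Fix $\omega$ in the set $\Omega$ of Lemma~\ref{lem:support}, and put $g_0(s)=e(a\theta)\omega(b)b^{-s}g(s)$.

Let $X=x_{i_0}\geq b$, where $i_0$ is a large integer. By Lemma~\ref{lem:dense}~(b), there is a finitely supported sequence $(t(n))_{n>X}$ with $|t(n)|\leq n^{\nu_1-1}$ such that
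\begin{equation}\label{eq:target}
\max_{s\in K}\Big|\sum_{n\leq X}c(n)\omega(n)n^{-s}+\sum_{n>X}t(n)n^{-s}-g_0(s)\Big|<\varepsilon.
\end{equation}
We will impose two lower bounds on $i_0$. Neither of them depends on the sequence $t$.

\smallskip
\emph{Construction of the character.} Set $E_i=0$ for $i<i_0$. For $i\geq i_0$, we choose $E_i$ recursively so that \eqref{eq:admissible} holds with $\nu=\nu_2$, and so that the corrected character \eqref{eq:corrected} satisfies
\begin{equation}\label{eq:match}
\sum_{n\in I_i}\big(c(n)\chi(n)-t(n)\big)u(n)^r=0,\qquad0\leq r<D.
\end{equation}
Suppose that $E_0,\ldots,E_{i-1}$ have been chosen. They determine $\widetilde\chi$ on $I_i$, and \eqref{eq:match} is the system \eqref{eq:moments} with right-hand side
\begin{equation}\label{eq:y}
y^{(i)}_r=\frac1{\Pi_i}\sum_{n\in I_i}\big(t(n)-c(n)\widetilde\chi(n)\big)u(n)^r.
\end{equation}
We apply Lemma~\ref{lem:saving} to the sequence $(E_0,\ldots,E_{i-1},0,0,\ldots)$, with $\nu=\nu_2$ and $x=x_{i+1}$. Partial summation and \eqref{eq:Pi} give
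\[|y^{(i)}|\leq C_2\big(x_i^{\nu_1-1}+x_i^{\nu_2-1-2\gamma}\big)\log x_i,\]
where $C_2$ does not depend on $i$, $i_0$, $t$, or the earlier choices. The right-hand side is $o(x_i^{\nu_2-1})$. With the constants of Lemma~\ref{lem:moments}, we may thus take $i_0\geq i_1$ so large that it is at most $\min(\eta,x_{i+1}^{\nu_2-1}/(2C_1))$ for all $i\geq i_0$. That lemma then supplies $E_i$ satisfying \eqref{eq:match} and
\begin{equation}\label{eq:Ey}
\|E_i\|\leq C_1|y^{(i)}|\leq\tfrac12x_{i+1}^{\nu_2-1}.
\end{equation}
This completes the recursion. The character $\chi$ is fixed from now on.

\smallskip
\emph{Decay of the corrections.} Suppose that, for some $\nu\in[\nu_0,\nu_2]$, the bound \eqref{eq:admissible} holds for all sufficiently large $i$, say for $i\geq i'$. We claim that the same is true with $\nu-\gamma$ in place of $\nu$.

Let $\omega'$ agree with $\chi$ at the primes $p\leq x_{i'}$ and with $\omega$ at all other primes. It is regular, by Lemma~\ref{lem:stable}~(ii). Moreover, $\chi$ is the corrected character obtained from $\omega'$ and the sequence $(0,\ldots,0,E_{i'},E_{i'+1},\ldots)$, which satisfies \eqref{eq:admissible} for every $i$. Replacing $\omega$ by $\omega'$ does not affect $\widetilde\chi(n)$ for $n>x_{i'}$. For large $i$, the sequence $t$ vanishes on $I_i$. Hence Lemma~\ref{lem:saving} for $\omega'$, together with \eqref{eq:Pi}, \eqref{eq:y}, and \eqref{eq:Ey}, shows that
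\[\|E_i\|\leq C_1|y^{(i)}|\ll_{\omega'}x_i^{\nu-1-2\gamma}\log x_i.\]
This is at most $\frac12x_{i+1}^{\nu-\gamma-1}$ for all large $i$, as claimed.

Starting from $\nu=\nu_2$ and using the claim finitely many times, we find that \eqref{eq:admissible} holds with $\nu=\nu_0$ for all large $i$. By \eqref{eq:d}, it follows that $|\chi(p)-\omega(p)|\leq p^{\nu_0-1}$ for all large $p$. Fix $\nu$ with $\nu_0<\nu<\min_K\mre s$. Then $\chi$ is a $\nu$-sparse modification of $\omega$. By Lemma~\ref{lem:stable}~(i), the series $f_\chi$ converges on $K$, and by Lemma~\ref{lem:support}~(ii) there is $F\in\mathscr{L}$ such that
\begin{equation}\label{eq:F}
\|F-L_\chi\|_K<\varepsilon.
\end{equation}

\smallskip
\emph{The approximation.} For $n\in I_i$ we have $n^{-s}=x_i^{-s}(1+x_i^{-\gamma}u(n))^{-s}$. Since $D\gamma\geq1$, Taylor's formula shows that for $s\in K$ this is a polynomial in $u(n)$ of degree less than $D$, up to an error $O(n^{-3/2})$. The implied constant depends only on $K$ and $D$. By \eqref{eq:match} and the bound $|c(n)\chi(n)-t(n)|\leq2$, we get
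\[\Big|\sum_{i\geq i_0}\sum_{n\in I_i}\big(c(n)\chi(n)-t(n)\big)n^{-s}\Big|\ll\sum_{n>X}n^{-3/2}\ll X^{-1/2}.\]
Our second requirement on $i_0$ is that this bound is less than $\varepsilon$. Since $\chi(n)=\omega(n)$ for $n\leq X$, we conclude from \eqref{eq:target} that $\|f_\chi-g_0\|_K<2\varepsilon$. Now $\chi(b)=\omega(b)$ and $|b^s|\leq b$ on $K$, so $\|L_\chi-g\|_K<2b\varepsilon$. By \eqref{eq:F}, we finally have $\|F-g\|_K<(2b+1)\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Given $K$, $g$, and $\varepsilon$, Theorem~\ref{thm:full} provides $F\in\mathscr{L}$ with $\|F-g\|_K<\varepsilon/2$. We apply Lemma~\ref{lem:transfer} to $F$, with $\varepsilon/2$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exceptional}]
By Theorem~\ref{thm:universal}, the exceptional set consists of Liouville numbers, and these form a set of Hausdorff dimension zero.

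For the other assertion, fix a rational $\alpha$, a closed rectangle $K\subseteq\mathbb{S}$ with vertices in $\mathbb{Q}+i\mathbb{Q}$, a polynomial $g$ with coefficients in $\mathbb{Q}+i\mathbb{Q}$, and a rational $\varepsilon>0$. We indicate the dependence on $\lambda$ by a superscript. Let $W$ be the set of irrational $\lambda$ such that
\[\mu\big(\{\omega\,:\,\|L^\lambda_\omega-g\|_K<\varepsilon\}\big)>0.\]
If $\lambda'\to\lambda$, then
\[\int_{\mathbb{T}^\infty}\big|f^{\lambda'}_\omega(s)-f^\lambda_\omega(s)\big|^2\,d\mu(\omega)=\sum_{n=1}^\infty\big|c^{\lambda'}(n)-c^\lambda(n)\big|^2n^{-2\mre s}\to0\]
locally uniformly in $\mathbb{C}_{1/2}$. By the sub-mean value property, $\|L^{\lambda'}_\omega-L^\lambda_\omega\|_K\to0$ in probability. Thus $W$ is relatively open in the irrational numbers, and it is dense by Theorem~\ref{thm:full}. The irrational numbers outside $W$ therefore form a nowhere dense set.

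There are countably many choices of $\alpha$, $K$, $g$, and $\varepsilon$. If $\lambda$ belongs to all the corresponding sets $W$, then Mergelyan's theorem and Lemma~\ref{lem:transfer} show that $L(\lambda,\alpha,\cdot)$ is strongly universal for every rational $\alpha$.
\end{proof}

\end{document}
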